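# Weight one points of Hilbert eigenvarieties: arbitrary totally real fields, and unconditional smoothness over real quadratic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betina, Deo and Fité proved that the weight map of the Hilbert eigenvariety is étale at $p$-regular exotic and CM points of parallel weight one. They assumed the $p$-adic Schanuel conjecture and that the base field $F$ is Galois over $\mathbb Q$. We remove the Galois hypothesis and, under the same conjecture, prove smoothness at every $p$-regular cuspidal point of parallel weight one. We also prove results that need no conjecture. In particular, for real quadratic $F$ the eigenvariety is smooth at every $p$-regular exotic point.

## 1. Introduction

Let $F$ be a totally real field of degree $d$ and let $p$ be a prime. Let $w:\mathcal E\to\mathcal W$ be the weight map of the cuspidal Hilbert eigenvariety of Andreatta–Iovita–Pilloni [AIP], of some tame level. Both spaces have dimension $d+1$. Put $k=\overline{\mathbb Q}$ and $L=\overline{\mathbb Q}_p$, and fix embeddings $k\subset\mathbb C$ and $k\subset L$.

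Throughout, $x\in\mathcal E$ is given by a finite slope $p$-stabilization of a classical cuspidal eigenform $f$ of parallel weight one. The associated representation $\rho:G_F\to\mathrm{GL}_2(k)$ is irreducible, totally odd and of finite image. For $\mathfrak p\mid p$ we have
$$\rho|_{G_{F_\mathfrak p}}=\psi'_\mathfrak p\oplus\psi''_\mathfrak p,$$
where $\psi''_\mathfrak p$ is unramified and sends Frobenius to the $U_\mathfrak p$-eigenvalue. **We always assume that $x$ is $p$-regular**, that is, $\psi'_\mathfrak p\ne\psi''_\mathfrak p$ for all $\mathfrak p\mid p$.

Let $\overline G$ be the projective image of $\rho$. As in [BDF], $x$ is *exotic* if $\overline G$ is $A_4$, $S_4$ or $A_5$, and *dihedral* if $\overline G$ is non-abelian dihedral. In the dihedral case $\rho$ is induced from a unique quadratic extension $K/F$, and $x$ is *CM* if $K$ is totally complex. The only other possibility is that $\overline G$ is the Klein four-group.

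Put
$$\delta(x)=\dim T_x\mathcal E-(d+1),\qquad e(x)=\dim\ker(dw_x).$$
Then $\mathcal E$ is smooth at $x$ if and only if $\delta(x)=0$, and $w$ is étale at $x$ if and only if $e(x)=0$.

### Previous results

* For $F=\mathbb Q$, Bellaïche and Dimitrov [BD] proved that $\delta(x)=0$ and determined $e(x)$.
* Betina [Bet] and Deo [Deo] treated induced representations under restrictions on the signature of $K$ or on the splitting of the primes above $p$. Most of their results assume Leopoldt's conjecture or the $p$-adic Schanuel conjecture.
* Betina, Deo and Fité [BDF] gave criteria in terms of $p$-adic regulators, assuming Leopoldt's conjecture for $F$. Under the $p$-adic Schanuel conjecture they deduced smoothness at CM points and, **if $F/\mathbb Q$ is Galois**, étaleness at exotic and CM points. For $d=2$ the strong four exponentials conjecture suffices.

To my knowledge these are the best results available. In particular, I know of no result at exotic points for non-Galois $F$, and of no unconditional result at exotic points for $F\neq\mathbb Q$.

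### New results

The following hypothesis is a consequence of the $p$-adic Schanuel conjecture.

**Hypothesis $(S_d)$.** If $u_1,\dots,u_n$ are multiplicatively independent algebraic units, then no nonzero homogeneous polynomial over $k$ of degree at most $d$ vanishes at $(\log_pu_1,\dots,\log_pu_n)$.

**Theorem A.** *Let $F$ be any totally real field of degree $d$, and assume $(S_d)$.*

1. *$\mathcal E$ is smooth at $x$, whatever $\overline G$ is.*
2. *If $x$ is exotic or CM, then $w$ is étale at $x$.*
3. *Let $x$ be dihedral. Let $r$ be the number of real places of $F$ that split in $K$, and let $s=\sum[F_\mathfrak p:\mathbb Q_p]$, summed over the $\mathfrak p\mid p$ that split in $K$. Then*
$$e(x)=\max(0,\,r+s-d),$$
*except possibly when both $|\overline G|=8$ and $d=3r$.*

The next two theorems assume no conjecture, not even Leopoldt's.

**Theorem B.** *Let $F$ be real quadratic.*

1. *$\mathcal E$ is smooth at $x$ if $x$ is exotic. More generally, it is smooth at $x$ except possibly when $\rho$ is induced from a totally real quadratic extension of $F$, or from a CM quadratic extension in which every prime above $p$ splits.*
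2. *Suppose $f$ is exotic of level prime to $p$, and $p=\mathfrak p_1\mathfrak p_2$ splits in $F$. Each of the two stabilizations at $\mathfrak p_1$ extends to a $p$-stabilization at which $w$ is étale. So $w$ is étale at no fewer than two of the four points attached to $f$.*

Say that $x$ is a *base change from* $F_0\subset F$ if $\rho$ extends to an Artin representation $\rho_0$ of $G_{F_0}$ such that $\ell_{gv}=\rho_0(g)\ell_v$ for all $g\in G_{F_0}$ and all places $v\mid p$ of $k$. Here $\ell_v$ is the line on which the decomposition group of $v$ in $G_F$ acts by $\psi'$.

**Theorem C.** *Let $F$ be any totally real field and let $x$ be exotic.*

1. *$\delta(x)\le\lfloor d/3\rfloor$ and $e(x)\le\lfloor d/2\rfloor$. If $d\le5$, then $w$ is flat at $x$.*
2. *If $d=3$, at most one $p$-stabilization of $f$ is a singular point of $\mathcal E$. None is singular if some $\psi'_\mathfrak p/\psi''_\mathfrak p$ takes a value outside $E$, where $E=\mathbb Q_p$ for $\overline G=A_4,S_4$ and $E=\mathbb Q_p(\sqrt5)$ for $\overline G=A_5$.*
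3. *Suppose $x$ is a base change from a field $F_0$ of degree $d_0$. Let $n_1,n_2,\dots$ be the dimensions of the irreducible constituents of $\mathrm{Ind}_{G_F}^{G_{F_0}}1$, listed with multiplicity. Then*
$$\delta(x)\le\sum_j\lfloor d_0n_j/3\rfloor,\qquad e(x)\le\sum_j\lfloor d_0n_j/2\rfloor .$$
*In particular, if $F/F_0$ is abelian, then $\mathcal E$ is smooth at $x$ when $d_0\le2$, and $w$ is étale at $x$ when $d_0=1$.*

We do not remove the transcendence hypothesis in general. Nor do we determine $e(x)$ in the Klein case or in the case excluded in A(3).

### Method

Following [BD], [Deo] and [BDF], class field theory reduces the problem to ranks of matrices of logarithms of units. The argument of [BDF] then decomposes the units in a way that requires $F/\mathbb Q$ to be Galois. We instead let a single group ring element act on $\mathrm{Ind}_F^{\mathbb Q}\mathrm{ad}^0\rho$. Each group element contributes a matrix with at most one nonzero entry in each row and column, and this gives Theorem A.

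Theorems B and C use the Waldschmidt–Roy theorem. Laurent [La] and Maksoud [Ma] applied rank bounds of this kind to isotypic parts of Leopoldt's regulator. Our subspaces are not Galois stable, and we verify the hypothesis of the theorem by a trace inequality (Lemma 5.1).

## 2. Results that we use

### The eigenvariety

Let $\mathcal T$ and $\Lambda$ be the completed local rings, over $L$, of $\mathcal E$ at $x$ and of $\mathcal W$ at $w(x)$. We use the following standard facts. See [AIP], [Bet], [Deo, Prop. 5] and [BDF, §§1, 4], and also [Zhu] for the density of classical points.

**(E1)** $\mathcal E$ is reduced and equidimensional of dimension $d+1$, and $\mathcal T$ is finite over the regular ring $\Lambda$. Classical points of cohomological weight are Zariski dense in arbitrarily small affinoid neighbourhoods of $x$. Their Galois representations are interpolated by a pseudo-character $T:G_F\to\mathcal O(\mathcal E)$.

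**(E2)** The image of $T$ in $\mathcal T$ is the trace of a deformation $\rho_\mathcal T$ of $\rho$. This deformation is nearly ordinary: its restriction to $G_{F_\mathfrak p}$ has a free rank one quotient whose character $\psi''_{\mathfrak p,\mathcal T}$ lifts $\psi''_\mathfrak p$. The resulting map from the universal nearly ordinary deformation ring to $\mathcal T$ is surjective.

**(E3)** $\mathcal T/\mathfrak m_\Lambda\mathcal T$ is the largest quotient of $\mathcal T$ over which $\det\rho_\mathcal T=\det\rho$ and all $\psi''_{\mathfrak p,\mathcal T}$ are unramified.

These facts do not involve Leopoldt's conjecture. The surjectivity holds because the weight and the Hecke operators can be read off from $\rho_\mathcal T$ and the $\psi''_{\mathfrak p,\mathcal T}$. As for (E3), the weight determines, and is determined by, the restrictions of $\det\rho_\mathcal T$ and the $\psi''_{\mathfrak p,\mathcal T}$ to inertia above $p$. A deformation of $\det\rho$ that is constant on these inertia groups is constant, by the finiteness of ray class groups.

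### Transcendence

Let $\mathcal L\subset L$ be the $k$-span of the $p$-adic logarithms of algebraic units.

**Baker–Brumer theorem** [Br]. The $p$-adic logarithms of multiplicatively independent algebraic units are linearly independent over $k$.

**Waldschmidt–Roy theorem** ([Roy, Cor. 1]; see also [Ma, §2]). Let $M$ be an $m\times l$ matrix with entries in $\mathcal L$, and let $\mu>0$. Suppose that
$$l-\dim Z\ge\mu\dim Y$$
whenever $Y\subset k^m$ and $Z\subset k^l$ are subspaces with $y^{\mathsf T}Mz=0$ for all $y\in Y$, $z\in Z$. Then $\operatorname{rank}M\ge\frac{\mu}{1+\mu}m$. (In Roy's notation the hypothesis says that $\theta(M)\ge\mu$.)

**Strong six exponentials theorem** ([Roy, Cor. 2]; see also [Ma, §2]). A $2\times3$ matrix with entries in $\mathcal L$ has rank $2$ if its rows are $k$-linearly independent and its columns are $k$-linearly independent.

## 3. Tangent spaces and the regulator

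### 3.1. Selmer groups

Choose a finite Galois extension $H/\mathbb Q$ containing $F$ such that $\rho$ factors through $G=\mathrm{Gal}(H/F)$. Put $\Gamma=\mathrm{Gal}(H/\mathbb Q)$ and let $c\in\Gamma$ be complex conjugation.

Let $W=\mathrm{ad}^0\rho$ be the $k[G]$-module of trace zero matrices. Every $\Gamma$-conjugate of $c$ lies in $G$ and acts on $W$ with eigenvalues $1,-1,-1$. A subscript $L$ denotes extension of scalars.

For a prime $\mathfrak P$ of $H$ above $\mathfrak p\mid p$, let $\ell_\mathfrak P\subset k^2$ be the line on which the decomposition group $G_\mathfrak P\subset G$ acts by $\psi'_\mathfrak p$. Put
$$\mathfrak b_\mathfrak P=\{A\in W:A\ell_\mathfrak P\subset\ell_\mathfrak P\},\qquad \mathfrak n_\mathfrak P=\{A\in W:A\ell_\mathfrak P=0\},\qquad \mathfrak t_\mathfrak P=W^{G_\mathfrak P}.$$
By regularity $\mathfrak t_\mathfrak P$ is a line, and $\mathfrak b_\mathfrak P=\mathfrak t_\mathfrak P\oplus\mathfrak n_\mathfrak P$.

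A character $\epsilon$ occurs in $W$ exactly when $\epsilon\ne1$ and $\rho\otimes\epsilon\cong\rho$. It then occurs once, by Schur's lemma, so $W$ is multiplicity free. Such an $\epsilon$ is the character of a quadratic extension $K/F$ from which $\rho$ is induced. In a basis diagonalizing $\rho|_{G_K}$, the elements outside $G_K$ act by antidiagonal matrices, and $\epsilon$ is realized on the diagonal matrices in $W$. In this basis, regularity gives
$$\mathfrak p\text{ splits in }K\iff\ell_\mathfrak P\text{ is a coordinate axis.}\tag{1}$$

A *family* $\mathfrak z$ is a collection of subspaces $\mathfrak z_\mathfrak P\subset W$, for $\mathfrak P\mid p$, with $\mathfrak z_{g\mathfrak P}=g\mathfrak z_\mathfrak P$ for all $g\in G$. Thus $\mathfrak b,\mathfrak n,\mathfrak t$ are families. Let
$$\mathrm{Sel}(\mathfrak z)\subset H^1(F,W_L)=\mathrm{Hom}_{\mathrm{cont}}(G_H,W_L)^G$$
consist of the homomorphisms sending inertia at each $\mathfrak P\mid p$ into $(\mathfrak z_\mathfrak P)_L$.

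**Proposition 3.1.** *We have $\delta(x)\le\dim\mathrm{Sel}(\mathfrak b)-d$ and $e(x)\le\dim\mathrm{Sel}(\mathfrak n)$. If $\dim\mathrm{Sel}(\mathfrak b)=d$, then $\delta(x)=0$ and $e(x)=\dim\mathrm{Sel}(\mathfrak n)$.*

*Proof.* We first show that $\det\rho_\mathcal T=\det\rho$ on the kernel of the cyclotomic character $\chi_{\rm cyc}$. This step replaces Leopoldt's conjecture.

Fix $g\in\ker\chi_{\rm cyc}$ and consider the analytic function
$$h=\frac{T(g)^2-T(g^2)}{2\det\rho(g)}.$$
We have $h(x)=1$. At a classical point the determinant is a finite order character times a power of $\chi_{\rm cyc}$, so the value of $h$ there is a root of unity. On a small neighbourhood of $x$ we have $|h-1|<|p|^{1/(p-1)}$, which forces these roots of unity to equal $1$. By (E1), $h=1$ near $x$.

A tangent vector $\mathcal T\to L[\varepsilon]/(\varepsilon^2)$ gives a deformation $(1+\varepsilon\xi)\rho$, and so a class
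$$[\xi]\in H^1(F,\mathrm{ad}\,\rho_L)=H^1(F,L)\oplus H^1(F,W_L).$$
This defines a linear map on $T_x\mathcal E$, which is injective by (E2). By the first step, the first component of $[\xi]$ lies in $L\log_p\chi_{\rm cyc}$. On each decomposition group above $p$, the cocycle $\xi$ is cohomologous to one with values in the matrices preserving $\ell_\mathfrak P$. Coboundaries vanish on $G_H$. Hence
$$T_x\mathcal E\subset L\log_p\chi_{\rm cyc}\oplus\mathrm{Sel}(\mathfrak b).\tag{2}$$

By (E3), a tangent vector lies in $\ker dw_x$ if and only if $\operatorname{tr}\xi=0$ and, at each prime above $p$, the additive character induced by $\xi$ on $L^2/(\ell_\mathfrak P)_L$ vanishes on inertia. The latter condition can be tested over $H$. Therefore
$$\ker dw_x=T_x\mathcal E\cap\big(0\oplus\mathrm{Sel}(\mathfrak n)\big).$$
Both inequalities follow. If $\dim\mathrm{Sel}(\mathfrak b)=d$, then (2) is an equality, because $\dim T_x\mathcal E\ge d+1$. ∎

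### 3.2. The regulator

Put $\Sigma=\Gamma/G$, a set with $d$ elements, and
$$V=k[\Gamma]\otimes_{k[G]}W=\bigoplus_{\sigma\in\Sigma}W_\sigma,\qquad W_{\gamma G}=\gamma\otimes W.$$
Call a subspace $Z\subset V$ *graded* if $Z=\bigoplus_\sigma(Z\cap W_\sigma)$.

Every conjugate of $c$ preserves each $W_\sigma$. The fixed space of $c$ in $W_\sigma$ is a line $kv_\sigma$. So $V^+=V^{c=1}$ is graded, with basis $(v_\sigma)_{\sigma\in\Sigma}$. For a submodule $U\subset V$ we write $U^+=U\cap V^+$.

Let $\mathfrak P_1$ be the prime of $H$ defined by $H\subset L$. To a family $\mathfrak z$ we attach the graded subspace
$$V(\mathfrak z)=\bigoplus_{\gamma G\in\Sigma}\gamma\otimes\mathfrak z_{\gamma^{-1}\mathfrak P_1}.$$
It does not depend on the choice of coset representatives.

The field $H$ is totally complex. Let $\gamma_0,\dots,\gamma_n$ represent $\langle c\rangle\backslash\Gamma$, so that $\mathcal O_H^\times$ has rank $n$. By Minkowski's theorem on units (see [BDF, §2.3]) there is a unit $\eta$ with $c\eta=\eta$ such that $\gamma_1^{-1}\eta,\dots,\gamma_n^{-1}\eta$ are multiplicatively independent. Define
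$$\Theta=\sum_{\gamma\in\Gamma}\log_p(\gamma^{-1}\eta)\,\gamma\in L[\Gamma].$$
Since $c\Theta=\Theta$, we have $\Theta V_L\subset V_L^+$. For a subspace $Z\subset V$ put
$$\operatorname{rk}Z=\dim_L\Theta Z_L\le d.$$

**Proposition 3.2.** *For every family $\mathfrak z$, the space $\mathrm{Sel}(\mathfrak z)$ is isomorphic to the kernel of $\Theta$ on $V(\mathfrak z)_L$. Consequently*
$$\delta(x)\le d-\operatorname{rk}V(\mathfrak b),\qquad e(x)\le d-\operatorname{rk}V(\mathfrak n),\tag{3}$$
*and both are equalities if $\operatorname{rk}V(\mathfrak b)=d$.*

*Proof.* By class field theory, $H^1(F,W_L)$ is the space of continuous $G$-equivariant homomorphisms $\phi:(\mathcal O_H\otimes\mathbb Z_p)^\times\to W_L$ that kill $\mathcal O_H^\times$. Inertia at $\mathfrak P$ corresponds to the factor $\mathcal O_{H_\mathfrak P}^\times$.

Every continuous homomorphism $(\mathcal O_H\otimes\mathbb Z_p)^\times\to W_L$ is uniquely of the form
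$$\phi(u)=\sum_{\gamma\in\Gamma}\log_p(\gamma u)\,b_\gamma,\qquad b_\gamma\in W_L.$$
Here $\gamma$ is viewed as an embedding of $H$ in $L$, so the term indexed by $\gamma$ involves only the component of $u$ at $\gamma^{-1}\mathfrak P_1$.

Equivariance means that $b_{\gamma g}=g^{-1}b_\gamma$ for all $g\in G$. Equivalently, $b_\gamma=\mathrm{pr}(\gamma^{-1}v)$ for a unique $v\in V_L$, where $\mathrm{pr}$ is the projection onto $1\otimes W_L$. The local conditions say that $b_\gamma\in(\mathfrak z_{\gamma^{-1}\mathfrak P_1})_L$ for all $\gamma$, that is, $v\in V(\mathfrak z)_L$.

For $\beta\in\Gamma$, a change of variable gives $\phi(\beta\eta)=\mathrm{pr}(\beta\Theta v)$. The conjugates of $\eta$ generate a subgroup of finite index in $\mathcal O_H^\times$. So $\phi$ kills $\mathcal O_H^\times$ if and only if $\Theta v=0$.

The remaining assertions follow from Proposition 3.1, since $\dim V(\mathfrak b)=2d$ and $\dim V(\mathfrak n)=d$. ∎

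Let $\mathcal A\subset\mathrm{Hom}_k(V,V^+)$ be the span of the operators $(1+c)\gamma$ for $\gamma\in\Gamma$. Define the *generic rank* of a subspace $Z\subset V$ by
$$\operatorname{grk}Z=\max_{a\in\mathcal A}\dim aZ.$$

**Lemma 3.3.**

1. *Let $z\in V$ and let $y$ be a $k$-linear form on $V^+$. Then $y(\Theta z)=0$ if and only if $y(az)=0$ for all $a\in\mathcal A$.*
2. *Under $(S_d)$, we have $\operatorname{rk}Z=\operatorname{grk}Z$ for every subspace $Z\subset V$.*

*Proof.* Put $\lambda_i=\log_p(\gamma_i^{-1}\eta)$. Since $\eta$ is a unit, $\lambda_0+\dots+\lambda_n=0$. Hence
$$\Theta=\sum_{i=1}^n\lambda_ia_i,\qquad a_i=(1+c)(\gamma_i-\gamma_0).$$
The element $\sum_{i=0}^n(1+c)\gamma_i=\sum_{\gamma\in\Gamma}\gamma$ acts as zero on $V$, because $V^\Gamma\cong W^G=0$. So $a_1,\dots,a_n$ span $\mathcal A$.

Part 1 now follows from the Baker–Brumer theorem. For part 2, the minors of $\sum X_ia_i|_Z$ are homogeneous polynomials over $k$ of degree at most $d$. By $(S_d)$, the nonzero ones do not vanish at $(\lambda_1,\dots,\lambda_n)$. ∎

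## 4. Generic ranks and the proof of Theorem A(1), (2)

Call a matrix *submonomial* if it has at most one nonzero entry in each row and each column. The next lemma is a variant of the familiar fact that the minors of the generic group matrix $(X_{gh^{-1}})$ are nonzero.

**Lemma 4.1.** *Let $M=\sum_tX_tP_t$, where the $X_t$ are indeterminates and the $P_t$ are submonomial matrices over $k$. Every square submatrix of $M$ with no zero entry has nonzero determinant.*

*Proof.* Submatrices of submonomial matrices are submonomial. So we may assume that $M$ itself is square with no zero entry. We argue by induction on its size, the empty determinant being $1$.

Choose $t$ with $P_t\ne0$. Let $\alpha_1,\dots,\alpha_q$ be its nonzero entries. They occupy a set $I$ of $q$ rows and a set $J$ of $q$ columns, and $X_t$ occurs nowhere else in $M$. Hence the coefficient of $X_t^q$ in $\det M$ is
$$\pm\,\alpha_1\cdots\alpha_q\,\det M[I^c,J^c],\tag{4}$$
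where $M[I^c,J^c]$ is the complementary submatrix. This is nonzero by induction. ∎

Choose a vector $z_\sigma\in W_\sigma$ for each $\sigma\in\Sigma$. For $\gamma\in\Gamma$ define a $d\times d$ matrix $P_\gamma$ by
$$(1+c)\gamma z_\sigma=\sum_{\tau\in\Sigma}(P_\gamma)_{\tau\sigma}v_\tau .$$
The left side lies in $kv_{\gamma\sigma}$, so $P_\gamma$ is submonomial. Put $M=\sum_\gamma X_\gamma P_\gamma$. The rank of $M$ is the generic rank of the span of the $z_\sigma$.

To locate the zero entries of $M$, write $\sigma=\alpha G$, $z_\sigma=\alpha\otimes z$, $\tau=\beta G$ and $c_\beta=\beta^{-1}c\beta$. The elements carrying $\sigma$ to $\tau$ are $\gamma=\beta g\alpha^{-1}$ with $g\in G$. For these,
$$(1+c)\gamma z_\sigma=\beta\otimes(1+c_\beta)gz.$$
Therefore
$$M_{\tau\sigma}\ne0\iff k[G]z\text{ contains the line }W^{c_\beta}.\tag{5}$$

**Proposition 4.2.** *We always have $\operatorname{grk}V(\mathfrak b)=d$. If $x$ is exotic or CM, then $\operatorname{grk}V(\mathfrak n)=d$.*

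*Proof.* The plane $\mathfrak b_\mathfrak P$ lies in no proper submodule of $W$. Otherwise it would itself be a submodule, and $\rho$ would preserve $\ell_\mathfrak P$.

Being multiplicity free, $W$ has only finitely many submodules. So some vector of $\mathfrak b_\mathfrak P$ generates $W$. Choose each $z_\sigma\in V(\mathfrak b)\cap W_\sigma$ in this way. By (5), $M$ has no zero entry, and Lemma 4.1 gives $\det M\ne0$.

Now let $z_\sigma$ span $V(\mathfrak n)\cap W_\sigma$. If $x$ is exotic, then $W$ is irreducible, so again $M$ has no zero entry.

Suppose $x$ is dihedral. Write $W=W'\oplus W''$, with $W'$ the diagonal and $W''$ the antidiagonal matrices. Both summands are irreducible.

Let $R\subset\Sigma$ consist of the $\tau=\beta G$ for which $c_\beta$ is trivial on $K$. Then $|R|=r$. The line $W^{c_\beta}$ equals $W'$ if $\tau\in R$, and lies in $W''$ otherwise.

Let $S\subset\Sigma$ consist of the $\sigma=\alpha G$ for which the prime of $F$ below $\alpha^{-1}\mathfrak P_1$ splits in $K$. Then $|S|=s$. A nonzero nilpotent matrix is never diagonal, and it is antidiagonal exactly when its kernel is a coordinate axis. So by (1), the module $k[G]z$ in (5) is $W''$ if $\sigma\in S$, and $W$ otherwise. Thus
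$$M_{\tau\sigma}=0\iff(\tau,\sigma)\in R\times S.\tag{6}$$
If $x$ is CM, then $R=\emptyset$, and Lemma 4.1 applies once more. ∎

Parts 1 and 2 of Theorem A follow from Proposition 4.2, Lemma 3.3(2) and the inequalities (3). Part 3 is proved in §7.

## 5. An unconditional rank bound

**Lemma 5.1.** *Let $W_1$ be an irreducible $k[G]$-module and put $V_1=k[\Gamma]\otimes_{k[G]}W_1$. For every graded subspace $Z\subset V_1$ and every $\Gamma$-submodule $U\subset V_1$,*
$$\dim(Z\cap U)\le\frac{\dim Z\cdot\dim U}{\dim V_1}.$$
*If $V_1=\bigoplus U_j$ as a $\Gamma$-module and $Z=\bigoplus(Z\cap U_j)$, then equality holds for each $U_j$.*

*Proof.* Extend scalars to $\mathbb C$. Choose a $\Gamma$-invariant positive definite Hermitian form for which the summands $\gamma\otimes W_1$ are mutually orthogonal. Let $\pi_U$ and $\pi_Z$ be the orthogonal projections onto $U$ and $Z$.

The projection $\pi_U$ commutes with $\Gamma$. Its diagonal block on $\gamma\otimes W_1$ therefore commutes with $\gamma G\gamma^{-1}$, and is scalar by Schur's lemma. These scalars coincide because $\Gamma$ is transitive on $\Sigma$. Taking the trace shows that they equal $\dim U/\dim V_1$.

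Since $Z$ is graded, $\pi_Z$ is block diagonal. Hence
$$\operatorname{tr}(\pi_Z\pi_U\pi_Z)=\frac{\dim Z\cdot\dim U}{\dim V_1}.$$
The operator $\pi_Z\pi_U\pi_Z$ is positive semidefinite and is the identity on $Z\cap U$. So its trace is at least $\dim(Z\cap U)$.

For the last assertion, sum the inequalities over $j$. Both sides add up to $\dim Z$. ∎

Apply the last assertion to $Z=V_1^+$ and a decomposition $V_1=U\oplus U'$. For every nonzero submodule $U\subset V_1$ we obtain
$$\frac{\dim U^+}{\dim U}=\frac{\dim V_1^+}{\dim V_1}.\tag{7}$$

**Proposition 5.2.** *Let $x$ be exotic, and let $Z\subset V$ be graded of dimension $\mu d>0$. Suppose $V=\bigoplus U_j$ as a $\Gamma$-module, with $Z=\bigoplus(Z\cap U_j)$. Put $m_j=\dim U_j/3$. Then*
$$d-\operatorname{rk}Z\le\sum_j\Big\lfloor\frac{m_j}{1+\mu}\Big\rfloor .$$
*In particular, every graded subspace $Z$ satisfies*
$$\operatorname{rk}Z\ge\frac{d\,\dim Z}{d+\dim Z}.\tag{8}$$

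*Proof.* As $W$ is irreducible, Lemma 5.1 and (7) show that every submodule $U\subset V$ satisfies
$$\dim U^+=\tfrac13\dim U,\qquad\dim(Z\cap U)\le\mu\dim U^+ .$$
Equality holds in the second relation for $U=U_j$. In $k$-bases, the map $\Theta:(Z\cap U_j)_L\to(U_j^+)_L$ is thus given by an $m_j\times\mu m_j$ matrix with entries in $\mathcal L$.

We check the hypothesis of the Waldschmidt–Roy theorem. Let $Y\subset(U_j^+)^*$ and $Z'\subset Z\cap U_j$ be $k$-subspaces with $y(\Theta z)=0$ for all $y\in Y$, $z\in Z'$. Put $U=k[\Gamma]Z'\subset U_j$. By Lemma 3.3(1), $Y$ kills $(1+c)U=U^+$. Therefore
$$\dim Z'\le\dim(Z\cap U)\le\mu\dim U^+\le\mu\,(m_j-\dim Y).$$
This is the required inequality $\mu m_j-\dim Z'\ge\mu\dim Y$.

It follows that the integer $m_j-\operatorname{rk}(Z\cap U_j)$ is at most $m_j/(1+\mu)$. Sum over $j$, using $\sum m_j=d$. The decomposition with a single summand gives (8). ∎

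## 6. Proofs of Theorems B and C

### Theorem B(1)

Let $W^-\subset W$ be the subspace on which all $\Gamma$-conjugates of $c$ act by $-1$. It is a proper $G$-submodule. Put $V^-=k[\Gamma]\otimes_{k[G]}W^-$.

Let $z\in V$. By Lemma 3.3(1), $\Theta z=0$ if and only if $\gamma^{-1}c\gamma z=-z$ for all $\gamma\in\Gamma$. The conjugates of $c$ preserve each $W_\sigma$, so
$$\{z\in V:\Theta z=0\}=V^-.\tag{9}$$

Let $d=2$ and suppose that $\mathcal E$ is singular at $x$. By (3), the $2\times4$ matrix of $\Theta$ on $V(\mathfrak b)$ has rank at most one. Write it as $(a_ib_j)$ with $a_i,b_j\in L$.

Its rows are $k$-linearly independent. Otherwise, by Lemma 3.3(1), a nonzero linear form on $V^+$ would kill $aV(\mathfrak b)$ for all $a\in\mathcal A$, contradicting Proposition 4.2. So $a_1,a_2$ are $k$-linearly independent.

By the strong six exponentials theorem, no three of the $b_j$ are $k$-linearly independent. By (9), this means that
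$$\dim\big(V(\mathfrak b)\cap V^-\big)\ge2.$$
In particular $W^-\ne0$, so $x$ is not exotic. There are two cases.

* If $\dim W^-=2$, a complement of $W^-$ in $W$ is a character that is trivial on all complex conjugations. So $\rho$ is induced from a totally real quadratic extension.
* If $\dim W^-=1$, then $W^-$ is the character of a CM quadratic extension $K$ from which $\rho$ is induced. As $\dim V^-=2$, we get $V^-\subset V(\mathfrak b)$. Thus $W^-\subset\mathfrak b_\mathfrak P$ for every $\mathfrak P$. In a basis diagonalizing $\rho|_{G_K}$, the matrix $\mathrm{diag}(1,-1)$ therefore preserves each $\ell_\mathfrak P$. By (1), every prime of $F$ above $p$ splits in $K$.

These are the two exceptions in the statement. ∎

### Theorem B(2)

The two elements $\sigma_1,\sigma_2$ of $\Sigma$ correspond to $\mathfrak p_1,\mathfrak p_2$. Fix the stabilization at $\mathfrak p_1$. The two choices at $\mathfrak p_2$ give
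$$V(\mathfrak n)=kz_1\oplus kz_2\qquad\text{and}\qquad V(\mathfrak n)=kz_1\oplus kz_2',$$
where $z_1\in W_{\sigma_1}$, and $z_2,z_2'\in W_{\sigma_2}$ are linearly independent.

The span of $z_1,z_2,z_2'$ is graded of dimension $3$. By (8) its rank is at least $6/5$, hence equal to $2$. Also $\Theta z_1\ne0$ by (9), because $W^-=0$. So one of $\Theta z_2,\Theta z'_2$ is not a multiple of $\Theta z_1$. For that choice $\operatorname{rk}V(\mathfrak n)=2$, and (3) shows that $w$ is étale. ∎

### Theorem C(1)

By (8), $\operatorname{rk}V(\mathfrak b)\ge2d/3$ and $\operatorname{rk}V(\mathfrak n)\ge d/2$. The two bounds follow from (3).

If $d\le5$, then $\delta(x)\le1$. So $\widehat{\mathcal O}_{\mathcal E,x}$ is a quotient of a power series ring in $d+2$ variables. By (E1) and excellence, it is reduced and equidimensional of dimension $d+1$. The kernel of the quotient map is thus an intersection of height one primes, and so is principal.

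Hence $\widehat{\mathcal O}_{\mathcal E,x}$ is Cohen–Macaulay. It is finite over the regular ring $\widehat{\mathcal O}_{\mathcal W,w(x)}$, which has the same dimension, so it is flat over that ring. ∎

### Theorem C(2)

Let $d=3$. We claim that at most one family $\mathfrak z$ of planes containing $\mathfrak t$ has $\operatorname{rk}V(\mathfrak z)\le2$.

Suppose $\mathfrak z\ne\mathfrak z'$ are two such families. By (8), $\operatorname{rk}V(\mathfrak t)\ge3/2$. It follows that
$$\Theta V(\mathfrak z)_L=\Theta V(\mathfrak t)_L=\Theta V(\mathfrak z')_L$$
and that this space has dimension $2$. So $Z=V(\mathfrak z)+V(\mathfrak z')$ has rank $2$. But $Z$ is graded of dimension at least $7$, so (8) gives $\operatorname{rk}Z\ge21/10$. This contradiction proves the claim.

Distinct stabilizations of $f$ give distinct families $\mathfrak b$ containing the same $\mathfrak t$. By (3), at most one of them is a singular point.

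Now suppose that $\psi=\psi'_\mathfrak p/\psi''_\mathfrak p$ is not $E$-valued. This condition does not depend on the stabilization. Choose $\varphi\in\mathrm{Gal}(L/E)$ with $\varphi\circ\psi\ne\psi$.

The character of $W$ takes values in $E$. So there is a $G$-equivariant $\varphi$-semilinear bijection $\Phi:W\to W$, which we extend to $W_L$. It preserves each $\mathfrak t_\mathfrak P$, so $\Phi\mathfrak b$ is a family of planes containing $\mathfrak t$. For $\mathfrak P\mid\mathfrak p$, the group $G_\mathfrak P$ acts on $\mathfrak b_\mathfrak P/\mathfrak t_\mathfrak P$ by $\psi$, and on $\Phi\mathfrak b_\mathfrak P/\mathfrak t_\mathfrak P$ by $\varphi\circ\psi$. Hence $\Phi\mathfrak b\ne\mathfrak b$.

Since $\varphi$ is continuous, composition with $\Phi$ is a semilinear bijection $\mathrm{Sel}(\mathfrak b)\to\mathrm{Sel}(\Phi\mathfrak b)$. By Proposition 3.2, $V(\mathfrak b)$ and $V(\Phi\mathfrak b)$ have the same rank. By the claim this rank is $3$, so $\delta(x)=0$. ∎

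### Theorem C(3)

Enlarge $H$ so that $\rho_0$ factors through $G_0=\mathrm{Gal}(H/F_0)$. Then $W$ is a $G_0$-module, and
$$V\cong k[\Gamma]\otimes_{k[G_0]}\big(W\otimes k[G_0/G]\big),\qquad\gamma\otimes z\mapsto\gamma\otimes(z\otimes[1]).$$
Let $\mathfrak z$ be $\mathfrak b$ or $\mathfrak n$. This family is $G_0$-equivariant, so the isomorphism takes $V(\mathfrak z)$ to
$$\bigoplus_{\alpha\in\Gamma/G_0}\alpha\otimes\big(\mathfrak z_{\alpha^{-1}\mathfrak P_1}\otimes k[G_0/G]\big).$$

Decompose $k[G_0/G]=\bigoplus\pi_j$ into irreducible modules, and put $U_j=k[\Gamma]\otimes_{k[G_0]}(W\otimes\pi_j)$. Then $V(\mathfrak z)=\bigoplus(V(\mathfrak z)\cap U_j)$ and $\dim U_j=3d_0n_j$. Apply Proposition 5.2 with $\mu=2$ for $\mathfrak b$ and $\mu=1$ for $\mathfrak n$, and use (3). If $F/F_0$ is abelian, every $n_j$ equals $1$. ∎

## 7. Proof of Theorem A(3)

Let $M$, $R$ and $S$ be as in (6). By Propositions 3.2 and 4.2 and Lemma 3.3(2),
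$$e(x)=d-\operatorname{rank}M.$$

**The case $r+s\ge d$.** The nonzero entries of $M$ are covered by the $d-r$ rows outside $R$ and the $d-s$ columns outside $S$. So $\operatorname{rank}M\le2d-r-s$.

Choose $R_1\subset R$ of size $d-s$ and $S_1\subset S$ of size $d-r$. The submatrix with rows $R_1\cup R^c$ and columns $S^c\cup S_1$ is block triangular. Its diagonal blocks $M[R_1,S^c]$ and $M[R^c,S_1]$ are square and have no zero entry. By Lemma 4.1 it is nonsingular. Hence $\operatorname{rank}M=2d-r-s$ and $e(x)=r+s-d$.

**The case $r+s<d$.** Let $V'$ and $V''$ be the $\Gamma$-modules induced from $W'$ and $W''$. We first show that a common irreducible constituent $U$ of $V'$ and $V''$ can exist only in the excluded case.

Applying (7) to both modules gives $r/d=(d-r)/(2d)$, so $d=3r$.

Let $N=\bigcap_{\gamma\in\Gamma}\gamma G\gamma^{-1}$. Squares of elements of $N$ act trivially on $V'$, hence on $U$. By Frobenius reciprocity $W''$ occurs in $U|_G$. So these squares act trivially on $W''$ as well as on $W'$. The image of $N$ in $\overline G$ is therefore a normal subgroup of exponent at most $2$.

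This subgroup contains a reflection, since $N$ contains all conjugates of $c$ and $r<d$. A normal subgroup of a dihedral group that contains a reflection contains the square of every rotation. So every rotation has order dividing $4$. As $\overline G$ is non-abelian, $|\overline G|=8$.

We may therefore assume that $V'$ and $V''$ have no common constituent. Then the projections of $V$ onto $V'$ and $V''$ are given by central idempotents of $k[\Gamma]$. Write $P_\gamma=P'_\gamma+P''_\gamma$, where $P'_\gamma$ is supported on the rows in $R$ and $P''_\gamma$ on the other rows. Since $v_\tau\in V'$ for $\tau\in R$ and $v_\tau\in V''$ otherwise, both parts lie in the span of the matrices $P_\beta$, $\beta\in\Gamma$. It thus suffices to show that
$$\widetilde M=\sum_\gamma X'_\gamma P'_\gamma+\sum_\gamma X''_\gamma P''_\gamma$$
is nonsingular. This matrix has the same zero pattern (6).

Apply the coefficient extraction (4) repeatedly, using only the variables $X'_\gamma$. Each step deletes some rows in $R$ and equally many columns outside $S$. As $r<d-s$, a column outside $S$ remains as long as a row in $R$ remains. By (6), some $P'_\gamma$ is then nonzero on the remaining submatrix, so the process can continue.

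The process ends with a square submatrix whose rows are those outside $R$. It has no zero entry, so it is nonsingular by Lemma 4.1. Working back through (4) gives $\det\widetilde M\ne0$. Hence $e(x)=0$. ∎
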